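\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\B}{\mathbb B}
\newcommand{\D}{\mathbb D}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\begin{center}
{\LARGE\bf Jacobians, positive Ricci curvature\\ and normal families}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf Abstract}

Grahl and Nevo proved that a positive lower bound for the spherical derivative forces normality. We establish this principle in every dimension, both for maps and for metrics. If $X$ is a projective $n$-fold such that $K_X$ or $-K_X$ is big, then the holomorphic maps from the unit ball of $\C^n$ to $X$ with Jacobian at least $\eps$ form a normal family, with a derivative bound polynomial in $1/\eps$. This covers all Fano manifolds and all manifolds of general type. For K\"ahler metrics on the ball with $\Ric g\ge g$, a lower bound for the volume density implies a local $L^p$ bound with $p>1$, and a lower bound for $g$ implies a H\"older bound for the distance. K\"ahler--Einstein metrics with $\Ric g=g$ and a common positive lower bound form a smoothly compact family.

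{\it 2020 Mathematics Subject Classification: 32A19, 30D45, 32Q20, 32W20}

\section{Introduction and statement of results}

Marty's theorem describes normal families of meromorphic functions by upper bounds for the spherical derivative $f^\#=|f'|/(1+|f|^2)$. Grahl and Nevo \cite{GN} discovered that a lower bound is enough: the functions with $f^\#\ge\eps>0$ in the unit disk $\D$ form a normal family. They also showed that $\inf_\D f^\#\le 1/2$. Steinmetz \cite{St} used the Schwarzian derivative to obtain the estimate
\begin{equation}\label{stein}
f^\#(z)\le \frac{1}{\eps(1-|z|^2)^2},
\end{equation}
and Fournier, Kraus and Roth \cite{FKR} found the sharp bound at the origin. Since $\log f^\#$ solves Liouville's equation, these results are closely related to the a priori bounds of Brezis and Merle \cite{BrM} and to Shafrir's $\sup+\inf$ inequality \cite{Sh} for conformal metrics of positive curvature.

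All of this is one-dimensional. Scalar functions of several variables were considered by Dovbush \cite{Dov}, and Steinmetz's normalization by a Wronskian carries over to maps into $\PP^n$. A general target manifold has no such normalization, and a general metric is not induced by a map to a model space. We know of no earlier theorem of this kind in either setting, and we prove one in each.

Let $B(a,r)$ be the open ball in $\C^n$ with center $a$ and radius $r$, and put $B_r=B(0,r)$, $\B=B_1$. We write $Hu=(\partial^2u/\partial z_j\partial\bar z_k)$ for the complex Hessian and ``psh'' for ``plurisubharmonic''. Let $X\subset\PP^{L-1}$ be a connected projective manifold of dimension $n$, with the Fubini--Study metric $g_X$. For a holomorphic map $f:\B\to X$ with a zero-free lift $F:\B\to\C^L$, set
$$J_f=\det H\log|F|^2,\qquad \|df\|^2=\tr H\log|F|^2 .$$
Thus $J_f$ is the volume distortion of $f$. For $X=\PP^1$ both quantities equal $(f^\#)^2$. A line bundle on $X$ is \emph{big} if the dimension of the space of sections of its $k$-th power grows like $k^n$. The canonical bundle is denoted by $K_X$.

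\begin{thm}\label{maps}
Suppose that $K_X$ or $-K_X$ is big. Then there is an $N=N(X)$ with the following property. If $0<\eps\le1/2$ and $f:\B\to X$ is holomorphic with $J_f\ge\eps$ in $\B$, then
$$\|df(z)\|\le\big(\eps(1-|z|)\big)^{-N}\qquad\text{for all } z\in\B .$$
In particular, for fixed $\eps$ these maps form a normal family.
\end{thm}

Only the product of the singular values of $df$ is assumed to be bounded below. The conclusion bounds each of them from above, and hence also from below. We obtain an inequality of Harnack type.

\begin{cor}
Let $X$ be a Fano manifold, a projective toric manifold or a projective manifold of general type. There are constants $C,N$ such that
$$J_f(0)\cdot\big(\inf\nolimits_\B J_f\big)^N\le C$$
for every holomorphic map $f:\B\to X$.
\end{cor}

\begin{proof}
In the first two cases $-K_X$ is big, and in the third $K_X$ is big. If $\inf J_f>0$, apply Theorem~\ref{maps} with $\eps=\min(1/2,\inf J_f)$ and use $\inf J_f\le J_f(0)\le\|df(0)\|^{2n}$.
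\end{proof}

Some hypothesis on $X$ is needed. For $n=1$, Theorem~\ref{maps} excludes only the tori, where the maps $z\mapsto jz$ are a counterexample. For $n=2$, it applies to $\PP^2$ blown up in eight general points, but its conclusion fails on every elliptic surface, for instance on $\PP^2$ blown up in the nine base points of a general pencil of cubics. Indeed, a neighborhood of a smooth fiber is the image of a covering map $\pi$ on $\C\times\D$ with deck transformations $z\mapsto(z_1+a+b\tau(z_2),z_2)$, $a,b\in\mathbb Z$, and the Jacobian of $\pi(jz_1,z_2/2)$ is comparable to $j^2$.

Our second main result involves no target at all. A K\"ahler metric on $\B$ is a positive definite matrix function $g=H\varphi$ with $\varphi$ smooth. Its Ricci curvature is $\Ric g=-H\log\det g$, and $d_g$ denotes its distance function. For $n=1$ and locally univalent $f$, the metric $g=2(f^\#)^2$ satisfies $\Ric g=g$.

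\begin{thm}\label{metrics}
Let $\eps>0$ and let $K\subset\B$ be compact. There are constants $p>1$, $\alpha>0$ and $C$, depending only on $n,\eps,K$, such that the following holds for every K\"ahler metric $g$ on $\B$ with $\Ric g\ge g$.
\begin{itemize}
\item[(a)] If $\det g\ge\eps$ in $\B$, then $\int_K(\det g)^p\le C$.
\item[(b)] If $g\ge\eps I$ in $\B$, then $d_g(x,y)\le C|x-y|^\alpha$ for all $x,y\in K$.
\item[(c)] If $g\ge\eps I$ and $\Ric g\le\Lambda g$ in $\B$, then $g\le C'I$ on $K$, where $C'=C'(n,\eps,K,\Lambda)$.
\end{itemize}
Moreover, the family of K\"ahler metrics with $\Ric g=g\ge\eps I$ is compact in $C^\infty_{\rm loc}(\B)$.
\end{thm}

There is no assumption on completeness, total volume, boundary values or sectional curvature. Part (b) is normality in the sense of equicontinuity. Part (c) extends the Brezis--Merle bound from Liouville's equation to the K\"ahler--Einstein equation $\det Hu=e^{-u}$. The key step is Proposition~\ref{key}: if $u$ is a limit of subsolutions of this equation, then $e^{-u}$ is locally integrable. It is a local relative of the fact that K\"ahler--Einstein Fano varieties are log terminal \cite[Proposition~3.8]{BBEGZ}; see also \cite{GT}. There the volume is finite for global reasons, whereas here its finiteness has to be proved.

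The constant $1/2$ of Grahl and Nevo also has an exact counterpart. Their bound follows from the case $n=1$, $g=2(f^\#)^2$ of the next result.

\begin{thm}\label{constant}
Every K\"ahler metric on $\B$ with $\Ric g\ge g$ satisfies
$$\inf_\B\det g\le\frac{n^n}{n+1}.$$
The only extremal metric is $g=(n+1)H\log(1+n|z|^2)$.
\end{thm}

Theorem~\ref{maps} might suggest that $\det g\ge\eps$ suffices in Theorem~\ref{metrics}(c). For $n\ge2$ this is false even for Einstein metrics, and the exponent in (a) must depend on $\eps$.

\begin{prop}\label{example}
Let $n\ge2$ and $p>1$. There are an $\eps>0$ and K\"ahler metrics $g_t$ on $\B$, $0<t\le1$, such that $\Ric g_t=g_t$, $\det g_t\ge\eps$, and $\int_{B_{1/2}}(\det g_t)^p\to\infty$ as $t\to0$.
\end{prop}

Throughout, $c$ and $C$ denote positive constants which may change from line to line.

\section{The Bounded Case of Theorem \ref{maps}}

Even if the lifts $F$ are uniformly bounded, normality fails when a limit of them acquires a zero; see \cite{IN} for this kind of bubbling. In this section we rule it out by a quantitative lemma of Hurwitz type, valid for every projective manifold $X$.

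Let $Y\subset\C^L$ be the affine cone over $X$ and let $m=n+1$, so that $Y\setminus\{0\}$ is a manifold of dimension $m$. By a \emph{chart} we mean a splitting of the coordinates of $\C^L$ into $x\in\C^m$ and $y\in\C^{L-m}$, together with a tuple $P$ of $L-m$ homogeneous polynomials vanishing on $Y$. Put $D=\det P_y$, with $D=1$ if $L=m$. Near a point of $Y$ where $D\ne0$, the set $\{P=0\}$ is a manifold with coordinates $x$, and it therefore coincides with $Y$. There are finitely many charts whose polynomials $D$ have no common zero in $Y\setminus\{0\}$.

\begin{lem}\label{path}
Let $Z\subset\C^k$ be an algebraic set, $\Psi$ a polynomial map on $\C^k$ and $R>0$. There are $C,\theta,\tau_0>0$ such that every $a\in Z$ with $|a|\le R$ and $|\Psi(a)|\le\tau_0$ can be joined to a zero of $\Psi$ by a path in $Z$ which stays within distance $C|\Psi(a)|^\theta$ of $a$.
\end{lem}

\begin{proof}
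The set $Z_R=\{a\in Z:|a|\le R\}$ is compact and semialgebraic. We may assume that it contains a zero of $\Psi$, since otherwise the claim is vacuous for small $\tau_0$. By \L ojasiewicz's inequality \cite[Theorem~6.4]{BM}, there is a zero $a'\in Z_R$ with $|a-a'|\le C|\Psi(a)|^{\theta_1}$. For small $\tau_0$, the points $a,a'$ lie in the same component of $Z_R$. By \cite[Theorem~6.10]{BM} they can be joined there by a path of length at most $C|a-a'|^{\theta_2}$.
\end{proof}

\begin{lem}\label{hurwitz}
Fix a chart and an integer $\nu\ge0$. There is an $N$ with the following property. Let $G$ be a locally biholomorphic map from the unit ball of $\C^m$ to $Y\setminus\{0\}$ with $|G|\le1$, and let $0<\delta\le1/2$. If the function
$$E=(D\circ G)\cdot\det d(x\circ G)$$
has a Taylor coefficient at $0$ of order at most $\nu$ and of modulus at least $\delta$, then $|G(0)|\ge\delta^N$.
\end{lem}

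If $G(0)$ were too small, we could deform an analytic disk through $G(0)$ until it meets the vertex, while hardly moving its boundary. The maximum principle then allows us to lift the whole deformation through $G$, which is absurd. The reduction to finitely many parameters in Step~2 is modelled on Drinfeld's proof of the formal arc theorem \cite{Dr}, and the correction in Step~3 is Tougeron's device \cite{Tou}.

\begin{proof}
All constants depend only on $Y$, the chart and $\nu$. On $B_{1/2}\subset\C^m$, both factors of $E$ and the first two derivatives of $G$ are bounded by $C$.

\medskip\noindent{\bf Step 1: Choice of a disk.}
There is a unit vector $a$ such that $E(\zeta a/2)=\sum e_k\zeta^k$ satisfies $\max_{k\le\nu}|e_k|\ge c\delta$. Also $|e_k|\le C$ for all $k$. Let $\eta=\delta^{N_0}$ with $N_0$ large, and consider the radii $r=\eta^{2j}$, $1\le j\le(\nu+1)^2$. The quotient of two given nonzero terms $|e_i|r^i$ and $|e_k|r^k$, $i\ne k$, lies in $(\eta,1/\eta)$ for at most one of these radii. So for one of them the largest term $T$ of index at most $\nu$ is at least $1/\eta$ times each of the other terms of index at most $\nu$. Since $T\ge c\delta r^\nu$, all terms other than $T$ add up to at most $\nu\eta T+Cr^{\nu+1}\le T/2$.

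Put $\lambda(\zeta)=r\zeta a/2$ and $\gamma=G\circ\lambda$. These maps are holomorphic for $|\zeta|<2$, and $|\lambda|\le1/4$ on $\overline\D$. By Rouch\'e's theorem $E\circ\lambda$ has at most $\nu$ zeros in $\D$. Moreover, for a suitable $\sigma=\delta^{N_1}$,
\begin{equation}\label{circle}
|D\circ\gamma|\ge\sigma\quad\text{and}\quad|\det d(x\circ G)|\circ\lambda\ge\sigma\qquad\text{on }\partial\D .
\end{equation}

\medskip\noindent{\bf Step 2: A finite-dimensional deformation.}
Let $q$ be the monic polynomial, of degree $\mu\le\nu$, whose zeros are those of $D\circ\gamma$ in $\D$, with multiplicities. Write
$$\gamma=p+\zeta q^2\tilde\gamma,\qquad
\tilde\gamma(\zeta)=\frac1{2\pi i}\int_{|\xi|=3/2}\frac{\gamma(\xi)\,d\xi}{\xi q(\xi)^2(\xi-\zeta)},$$
where $p$ is a polynomial map of degree at most $2\mu$. Then $|\tilde\gamma|\le C$ on $\overline\D$, the coefficients of $p$ and $q$ are bounded by $C$, and $p(0)=G(0)$. The pair $(q,p)$ belongs to the algebraic set $Z$ of all pairs $(\hat q,\hat p)$, with $\hat q$ monic of degree $\mu$ and $\deg\hat p\le2\mu$, such that
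$$\hat q\ \text{ divides }\ D(\hat p),\qquad \zeta\hat q^2\ \text{ divides }\ P(\hat p).$$

Assume that $|G(0)|<\delta^N$, with $N$ large. Lemma~\ref{path}, applied with $\Psi(\hat q,\hat p)=\hat p(0)$, gives a path $(q_t,p_t)$, $0\le t\le1$, in $Z$ which starts at $(q,p)$, satisfies $p_1(0)=0$, and stays within distance
$$\tau=c_0\sigma^4$$
of $(q,p)$. By increasing $N$ we can make the constant $c_0$ as small as needed below. We will derive a contradiction.

\medskip\noindent{\bf Step 3: Disks in $\{P=0\}$.}
Put $\beta_t=p_t+\zeta q_t^2\tilde\gamma$. By the definition of $Z$,
$$D(\beta_t)=q_tU_t,\qquad P(\beta_t)=\zeta q_t^2V_t .$$
Here $U_t$ and $V_t$ are fixed polynomials in $\zeta$, $\tilde\gamma(\zeta)$ and the coefficients of $q_t,p_t$, because we divide only by monic polynomials. Since $\beta_0=\gamma$ and $V_0=0$,
$$|\beta_t-\gamma|+|U_t-U_0|+|V_t|\le C\tau\qquad\text{on }\overline\D .$$
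The function $U_0$ has no zeros in $\overline\D$, so $|U_0|\ge2^{-\nu}\sigma$ there by \eqref{circle} and the minimum principle. Hence $\omega_t=\zeta V_t/U_t^2$ is holomorphic on $\overline\D$, and
$$P(\beta_t)=D(\beta_t)^2\omega_t,\qquad|\omega_t|\le C\tau/\sigma^2,\qquad\omega_t(0)=0 .$$

For $\beta\in\C^L$ and $w\in\C^{L-m}$, Taylor's formula reads
$$P\big(\beta+(0,D(\beta)w)\big)=P(\beta)+D(\beta)P_y(\beta)w+D(\beta)^2Q(\beta,w),$$
where $Q$ is a polynomial map vanishing to second order at $w=0$. For $|\beta|<2$ and $|\omega|<c$, the contraction principle provides a holomorphic solution $w=w(\beta,\omega)$ of
$$w=-\operatorname{adj}P_y(\beta)\,\big(\omega+Q(\beta,w)\big)$$
with $|w|\le C|\omega|$. It satisfies $P_yw=-D\cdot(\omega+Q)$. Therefore the disks
$$\gamma_t=\beta_t+\big(0,D(\beta_t)\,w(\beta_t,\omega_t)\big)$$
lie in $\{P=0\}$. They depend continuously on $t$ in the uniform norm on $\overline\D$, and
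\begin{equation}\label{disks}
\gamma_0=\gamma,\qquad\gamma_1(0)=0,\qquad|\gamma_t-\gamma|\le Cc_0\sigma^2 .
\end{equation}

\medskip\noindent{\bf Step 4: Lifting.}
By \eqref{circle}, the smallest singular value of $dG$ is at least $c\sigma$ on $\lambda(\partial\D)$. So there is a $\rho=c_1\sigma\le1/4$, with $c_1$ independent of $c_0$, such that
\begin{equation}\label{expand}
|G(z)-G(\lambda(\zeta))|\ge c\sigma|z-\lambda(\zeta)|\qquad\text{if }|\zeta|=1,\ |z-\lambda(\zeta)|\le\rho .
\end{equation}
Let $\mathcal T$ be the set of $t\in[0,1]$ for which there is a holomorphic map $\lambda_t$ on $\D$ with $G\circ\lambda_t=\gamma_t$ and $|\lambda_t-\lambda|\le\rho$. Then $0\in\mathcal T$, and $\mathcal T$ is closed by Montel's theorem.

Let $t\in\mathcal T$. Every cluster value $z$ of $\lambda_t$ at $\zeta\in\partial\D$ satisfies $G(z)=\gamma_t(\zeta)$. By \eqref{disks} and \eqref{expand}, $|z-\lambda(\zeta)|\le Cc_0\sigma\le\rho/2$. Hence $|\lambda_t-\lambda|\le\rho/2$ in $\D$ by the maximum principle.

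Next, $\gamma_t(\partial\D)$ is a compact subset of $Y$ on which $D\ne0$, by \eqref{circle} and \eqref{disks}. Near this set $\{P=0\}$ coincides with $Y$. So for $t'$ close to $t$ the boundary of $\gamma_{t'}$ lies in $Y$, and then so does the whole disk. The map $G$ has local inverses of uniform size around the points of the compact set $\overline{B_{1/2}}$. Applying to $\gamma_{t'}(\zeta)$ the inverse centered at $\lambda_t(\zeta)$, we obtain a holomorphic lift $\lambda_{t'}$ with $|\lambda_{t'}-\lambda_t|\le\rho/2$, provided $t'$ is close enough to $t$.

Thus $\mathcal T$ is also open, and $1\in\mathcal T$. But then $G(\lambda_1(0))=\gamma_1(0)=0$, a contradiction.
\end{proof}

\section{The General Case of Theorem \ref{maps}}

We now use the hypothesis on $K_X$ to construct a lift to which Lemma~\ref{hurwitz} applies. We need the following standard property of subharmonic functions $u$ on $B_R$. For $r,R'<R$ and $M>0$,
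\begin{equation}\label{standard}
u\le M,\quad\sup_{B_r}u\ge-M\qquad\Longrightarrow\qquad\int_{B_{R'}}|u|+\int_{B_{R'}}\Delta u\le CM,
\end{equation}
where $C$ depends only on $n$ and the radii.

\begin{lem}\label{lower}
Let $b>0$ and let $u$ be psh on $B_r$. Suppose that outside a closed null set $u$ is smooth and $\det Hu\ge be^{-u}$. Then $\sup_{B_r}u\ge\log(br^{2n})-C(n)$.
\end{lem}

\begin{proof}
We may assume $M=\sup u<\infty$. Let $M-y$ be the mean of $u$ over $\partial B_{r/2}$. The mean over $B_{r/2}$ is no larger. Since $\Delta u\ge4n(be^{-u})^{1/n}$ in the sense of measures, Jensen's formula and Jensen's inequality give
$$y\ge cr^{2-2n}\int_{B_{r/2}}\Delta u\ge cr^2b^{1/n}e^{(y-M)/n}.$$
The claim follows from $ye^{-y/n}\le n$.
\end{proof}

The next normalization of potentials is well known.

\begin{lem}\label{potential}
Let $r<R$, and let $\varphi$ be smooth and psh on $B_R$ with $\int_{B_R}\Delta\varphi\le M$. After subtracting a pluriharmonic function on $B_r$, we have $\varphi\le0$ on $B_r$ and $\int_{B_r}|\varphi|\le C(n,r,R)M$.
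\end{lem}

\begin{proof}
Write $\varphi=\Pi+h$, where $\Pi$ is the Newtonian potential of $\Delta\varphi$ and $h$ is harmonic. Both $\Pi$ and $H\varphi$ have $L^1(B_R)$ norm at most $CM$. The entries of $Hh=H\varphi-H\Pi$ are harmonic, so they and their derivatives are bounded by $CM$ on smaller balls. The $\partial\bar\partial$-lemma with estimates gives a real function $\tilde h$ with $H\tilde h=Hh$ and $|\tilde h|\le CM$ on $B_{(r+R)/2}$. The psh function $\Pi+\tilde h$ is at most $CM$ on $B_r$ by the mean value inequality. Subtract this constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{maps}]
By passing to $\zeta\mapsto f(z+(1-|z|)\zeta/8)$, it suffices to prove $\|df(0)\|\le\eps^{-N}$ for maps $f:B_8\to X$ with $J_f\ge\eps$. Put $M=\log(1/\eps)\ge\log2$. All constants depend only on $X\subset\PP^{L-1}$.

\medskip\noindent{\bf Step 1: A subsolution.}
We use a singular volume form in the manner of Carlson and Griffiths \cite{CG}. By Kodaira's lemma, there are an integer $l\ne0$ and a nonzero section $s$ of $K_X^{l}\otimes\mathcal O(-1)$. Measure $s$ with the induced metric, normalize it so that $|s|\le1$, and put $\ell=\log|s|^2$. Off $\{s=0\}$, the form $H\ell$ is bounded, and
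\begin{equation}\label{PL}
H\big(l\log J_f+\ell\circ f\big)=f^*g_X\qquad\text{where }s\circ f\ne0 .
\end{equation}
Note that $s\circ f\not\equiv0$, since $f$ is locally biholomorphic.

By \L ojasiewicz's gradient inequality, a holomorphic function $s_0\not\equiv0$ satisfies $|ds_0|\ge c|s_0|^{1-\theta}$ near each of its zeros, for some $\theta>0$. Hence there is a $\kappa\in(0,1/|l|]$ with $|\partial\ell|\ge c|s|^{-2\kappa}$ near $\{s=0\}$. Let $\chi=|s|^{2\kappa}$, so that
$$H\chi=\chi\big(\kappa H\ell+\kappa^2\,\partial\ell\otimes\overline{\partial\ell}\big).$$
For a small fixed $\eta>0$, the form $\tilde g=g_X+\eta H\chi$ then satisfies, off $\{s=0\}$,
$$\tilde g\ge\tfrac12g_X,\qquad\frac{\det\tilde g}{\det g_X}\ge c\big(1+\chi|\partial\ell|^2\big)\ge c|s|^{-2\kappa}.$$
Define
$$v=\kappa\big(l\log J_f+\ell\circ f+\eta\,\chi\circ f\big).$$
Let $F:B_8\to Y\setminus\{0\}$ be a lift of $f$, and let $\varphi=\log|F|^2$. By \eqref{PL}, $Hv=\kappa f^*\tilde g$ off the zeros of $s\circ f$, and $v$ tends to $-\infty$ at these zeros. So $v$ and $v-\frac\kappa2\varphi$ are psh on $B_8$. Since $0\le1+\kappa l\le2$, wherever $v$ is finite we have
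\begin{equation}\label{sub}
\det Hv\ge cJ_f|s\circ f|^{-2\kappa}\ge cJ_f^{1+\kappa l}e^{-v}\ge c\eps^2e^{-v}.
\end{equation}
Lemma~\ref{lower} yields
\begin{equation}\label{vlow}
\sup_{B_r}v\ge2n\log r-CM\qquad(0<r\le1).
\end{equation}

\medskip\noindent{\bf Step 2: $v\le CM$ on $B_6$.}

{\bf Case 1:} $l<0$. This is immediate from $J_f\ge\eps$.

{\bf Case 2:} $l>0$. We use Ahlfors' argument. By \eqref{sub}, $e^{v/(\kappa l)}\le CJ_f\le C\det Hv$. At a maximum point of $e^{v/(\kappa l)}(49-|z|^2)^{2n}$ in $B_7$, the function $v$ is smooth and $Hv\le C(49-|z|^2)^{-2}I$. So the maximum is at most $C$, and $v\le C$ on $B_6$.

\medskip\noindent{\bf Step 3: A normalized lift.}
By \eqref{standard}, \eqref{vlow} and Step~2, $\int_{B_5}|v|+\int_{B_5}\Delta v\le CM$. Hence $\int_{B_5}\Delta\varphi\le CM$. By Lemma~\ref{potential}, we may multiply $F$ by a zero-free holomorphic function on $B_4$ so that $|F|\le1$ and $\int_{B_4}|\varphi|\le CM$. The mean value inequality gives $v-\frac\kappa2\varphi\le CM$ on $\B$. With \eqref{vlow}, this shows
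\begin{equation}\label{Flow}
\sup_{B_r}|F|\ge\eps^Cr^{2n/\kappa}\qquad(0<r\le1).
\end{equation}

\medskip\noindent{\bf Step 4: Conclusion.}
The map $G(z,t)=e^{t-1}F(z)$ sends the unit ball of $\C^{n+1}$ locally biholomorphically into $Y\setminus\{0\}$, and $|G|\le1$. With respect to the Euclidean metrics, the modulus of its complex Jacobian at $(z,0)$ is
$$e^{-m}|F\wedge\partial_1F\wedge\dots\wedge\partial_nF|=e^{-m}|F|^mJ_f^{1/2}.$$
Consider the functions $E$ of Lemma~\ref{hurwitz} for the finitely many charts chosen in Section~2. At each point of $Y\cap\{|\cdot|=1\}$, one of these charts has $|D|\ge c$ and the Jacobian of $x|_Y$ at least $c$. By homogeneity and $|F|\le1$, the largest of the numbers $|E(z,0)|$ is at least $c|F(z)|^CJ_f(z)^{1/2}$.

By \eqref{Flow}, there are therefore integers $\nu,N_1$ such that for each $r\le1/4$ one of the functions $E$ satisfies $\sup_{B_r}|E|\ge\eps^{N_1}r^\nu$. On $B_r$, each $E$ differs from its Taylor polynomial of degree $\nu$ by at most $Cr^{\nu+1}$. Taking $r=\eps^{N_2}$ with $N_2$ large, we find an $E$ with a Taylor coefficient of order at most $\nu$ and modulus at least $\eps^{N_3}$. Lemma~\ref{hurwitz} now gives $|F(0)|\ge\eps^{N_4}$, and by Cauchy's estimate
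$$\|df(0)\|\le\frac{C}{|F(0)|}\le\eps^{-N}.$$
Normality follows from the Arzel\`a--Ascoli theorem.
\end{proof}

\section{The Volume Estimate of Theorem \ref{metrics}}

Let $u\not\equiv-\infty$ be psh on a domain. Let $c_x(u)$ be the supremum of the $a>0$ for which $e^{-au}$ is integrable near $x$, and let $V_a$ be the set of points near which $e^{-au}$ is not integrable. We use the following theorems; (A) and (C) can be found in \cite{Dem}.

\begin{itemize}
\item[(A)] (Bombieri, Skoda, Nadel) The holomorphic germs $h$ with $|h|^2e^{-au}$ locally integrable form a coherent ideal sheaf. Its zero set is $V_a$, a nowhere dense analytic set. A given compact set is disjoint from $V_a$ for small $a$.
\item[(B)] (Berndtsson's openness theorem \cite{Bopen}) $V_a=\{x:c_x(u)\le a\}$.
\item[(C)] (Ohsawa--Takegoshi) If the restriction of $e^{-u}$ to a complex affine subspace through $x$ is integrable near $x$, then $e^{-u}$ is integrable near $x$.
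\item[(D)] (Demailly--Koll\'ar \cite{DK}) If psh functions $u_j$ converge to $u$ in $L^1_{\rm loc}$, $K$ is compact and $0<a<\inf_Kc_x(u)$, then $e^{-au_j}\to e^{-au}$ in $L^1(K)$.
\end{itemize}

We also need Berndtsson's curvature inequality \cite{Bcurv}. We include the short proof of the form used here. Let $U$ and $W$ be the unit balls of $\C^k$ and $\C^d$, with variables $z$ and $w$. Let $\phi$ be smooth and strictly psh near $\overline U\times\overline W$. Denote by $S$ the Schur complement of the block $H_z\phi$ in $H\phi$. It is a positive definite $d\times d$ matrix with $\det S=\det H\phi/\det H_z\phi$.

\begin{lem}[Berndtsson]\label{bern}
For $w\in W$, let $h_w$ minimize $\|h\|^2=\int_U|h|^2e^{-\phi(\cdot,w)}$ among the holomorphic functions on $U$ with $h(0)=1$. Then $\Phi(w)=-\log\|h_w\|^2$ is smooth, and
$$H\Phi(w)\ge\int_US\,d\mu_w,$$
where $\mu_w$ is the probability measure with density $e^{\Phi(w)}|h_w|^2e^{-\phi(\cdot,w)}$.
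\end{lem}

\begin{proof}
Restrict $w$ to a complex line with parameter $t$. The function $\beta=e^\Phi h_w$ satisfies $\langle h,\beta\rangle=h(0)$ for all holomorphic $h\in L^2(U)$, and $\beta(0)=\|\beta\|^2=e^\Phi$. It depends smoothly on the parameter, as the inner product does. Differentiating the reproducing identity in $\bar t$ shows that $a=\beta_t-\phi_t\beta$ is orthogonal to all holomorphic functions. Differentiating $\langle a,\beta\rangle=0$ gives $\langle a_{\bar t},\beta\rangle=-\|a\|^2$. From $(e^\Phi)_{\bar t}=\langle\beta_{\bar t},\beta\rangle$ we therefore get
$$(e^\Phi)_{t\bar t}=\|\beta_{\bar t}\|^2+\langle\phi_{t\bar t}\beta,\beta\rangle-\|a\|^2 .$$
The first term is at least $e^{-\Phi}|(e^\Phi)_{\bar t}|^2$ by the Cauchy--Schwarz inequality. Since $a$ is the minimal solution of $\bar\partial_za=-\beta\,\bar\partial_z\phi_t$, H\"ormander's estimate gives $\|a\|^2\le\int_U|\bar\partial_z\phi_t|^2_{H_z\phi}|\beta|^2e^{-\phi}$. Hence
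$$\Phi_{t\bar t}\ge\int_U\big(\phi_{t\bar t}-|\bar\partial_z\phi_t|^2_{H_z\phi}\big)\,d\mu_w,$$
and the integrand is the value of $S$ on the direction of the line.
\end{proof}

\begin{prop}\label{key}
Let $u_j$ be smooth psh functions on a domain $\Omega\subset\C^n$ with $\det Hu_j\ge e^{-u_j}$. Suppose that they converge in $L^1_{\rm loc}$ to a psh function $u$. Then $c_x(u)>1$ for all $x\in\Omega$.
\end{prop}

The idea is to slice transversally to the set where $e^{-u}$ is not integrable. On the relevant part of each slice the Monge--Amp\`ere mass is finite, while the mass of $e^{-u}$ is infinite. So the Hessian must be very large along that set, and Lemma~\ref{bern} turns this into a contradiction.

\begin{proof}
{\bf Step 1: Reduction.}
Suppose that $V_1$ meets an open set $\Omega'\Subset\Omega$. Let $a=\inf_{\Omega'}c_x(u)$, so that $0<a\le1$. The analytic sets $V_{a+1/j}$ meet $\Omega'$ and decrease to $V_a$ by (B). A decreasing sequence of analytic sets is stationary on $\Omega'$. Hence there is an $\eta>0$ with
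$$V_a\cap\Omega'=V_{(1+\eta)a}\cap\Omega'\ne\emptyset .$$
Near a regular point of this set, choose holomorphic coordinates $(z,w)\in\C^k\times\C^d$, ranging over a neighborhood of $\overline U\times\overline W$, in which the set is $\{z=0\}$. Here $k\ge1$ and $k+d=n$.

The $u_j$ are locally uniformly bounded above. So we can choose a constant $C_0$ such that $v_j=au_j-C_0\le-1$ near $\overline U\times\overline W$. Since $a\le1$, in the new coordinates we have
$$\det Hv_j\ge be^{-v_j}$$
with some $b>0$ independent of $j$. Put $v=au-C_0$.

The function $e^{-\lambda v}$ is integrable on $U\times W$ for every $\lambda<1$. By (A) and R\"uckert's Nullstellensatz, $|z|^{2N\eta}e^{-(1+\eta)v}$ is integrable for some $N\ge1/\eta$. With $\theta=1/(2N\eta)$ we can write
$$|z|e^{-v}=\big(|z|^{2N\eta}e^{-(1+\eta)v}\big)^\theta\big(e^{-\lambda v}\big)^{1-\theta},\qquad\lambda=\frac{1-\theta(1+\eta)}{1-\theta}<1,$$
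so this function is integrable by H\"older's inequality. Thus for almost every $w\in W$,
\begin{equation}\label{slice}
\Gamma(w):=\int_U\big(|z|e^{-v}+|z|^{2N\eta}e^{-(1+\eta)v}\big)<\infty,\qquad\text{but}\qquad\int_Ue^{-v}=\infty .
\end{equation}
The last assertion follows from (C). Here and below, integrals over subsets of $U$ are taken in $z$, with $w$ fixed.

Let $\phi=\phi_\delta$ be the standard mollification of $v$ at scale $\delta$. Then $\phi\le-1$, and $\phi$ decreases to $v$ as $\delta\downarrow0$. By the concavity of $\log\det$, the mollifications of the $v_j$ satisfy the same inequality as the $v_j$. Letting $j\to\infty$, we get
\begin{equation}\label{phisub}
\det H\phi\ge be^{-\phi}.
\end{equation}
In particular, $\phi$ is strictly psh.

\medskip\noindent{\bf Step 2: Finite mass on a slice.}
Fix $w$ satisfying \eqref{slice}. Constants $C_w$ may depend on $w$, but not on $\delta$. Let
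$$O=\{z\in U:\phi(z,w)>N\log|z|^2\}.$$
Since $\phi\le-1$, this open set lies in the ball of radius $r_0=e^{-1/(2N)}<1$. Outside $O$ we have $e^{\eta\phi}\le|z|^{2N\eta}$, so
\begin{equation}\label{outside}
\int_{U\setminus O}e^{-\phi}\le\Gamma(w).
\end{equation}
The continuous psh function $\max(\phi(\cdot,w),N\log|z|^2)$ equals $N\log|z|^2$ near $\partial U$. By Stokes' theorem, its total Monge--Amp\`ere mass on $U$ depends only on $N$ and $k$. It equals $\phi$ on $O$, so
\begin{equation}\label{inside}
\int_O\det H_z\phi\le C .
\end{equation}
If $d=0$, then \eqref{phisub}--\eqref{inside} bound $\int_Ue^{-\phi}$ independently of $\delta$, contradicting \eqref{slice}. From now on let $d\ge1$.

\medskip\noindent{\bf Step 3: The extremal function.}
In the notation of Lemma~\ref{bern}, $h_w=1-q$, where $q$ is the orthogonal projection of $1$ onto the holomorphic functions vanishing at $0$. Since $e^{-\phi}\ge1$, the mean value inequality and the Schwarz lemma give $|q(z)|\le C\|q\|\,|z|$ for $|z|\le r_0$. Using this on $O$, and the Cauchy--Schwarz inequality with \eqref{outside} on $U\setminus O$, we find
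$$\|q\|^2=\langle q,1\rangle\le\int_U|q|e^{-\phi}\le\big(C\Gamma(w)+\Gamma(w)^{1/2}\big)\|q\| .$$
So $\|q\|\le C_w$. It follows that
\begin{equation}\label{hbound}
|h_w|\le C_w\ \text{ on }O,\qquad\int_{U\setminus O}|h_w|^2e^{-\phi}\le C_w .
\end{equation}
Moreover, $e^{-\Phi(w)}=\int_Ue^{-\phi}-\|q\|^2\to\infty$ as $\delta\to0$, by \eqref{slice} and monotone convergence. By \eqref{hbound}, this implies $\mu_w(O)\to1$.

\medskip\noindent{\bf Step 4: The contradiction.}
By \eqref{phisub}, \eqref{inside} and \eqref{hbound},
$$\int_O\frac{d\mu_w}{\det S}\le\frac{e^{\Phi(w)}}b\int_O|h_w|^2\det H_z\phi\le C_we^{\Phi(w)}.$$
For small $\delta$, Chebyshev's inequality shows that $\det S\ge e^{-\Phi(w)}/(4C_w)$ on a set of $\mu_w$-measure at least $1/2$. Since $\tr S\ge d(\det S)^{1/d}$, Lemma~\ref{bern} gives the following, where we now write $\Phi=\Phi_\delta$. For almost every $w$ there is a $c_w>0$ such that
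\begin{equation}\label{big}
\Delta\Phi_\delta(w)\ge c_we^{-\Phi_\delta(w)/d}\qquad\text{for all sufficiently small }\delta .
\end{equation}

The functions $\Phi_\delta$ are psh and decrease as $\delta\downarrow0$. They are uniformly bounded above on $W$, because $e^{-\phi}\ge1$. Their limit is $-\infty$ almost everywhere, hence everywhere, and the convergence is locally uniform. With $W'=\frac12W$ we thus have
$$M_\delta:=-\sup_{W'}\Phi_\delta\to\infty .$$
By \eqref{standard}, $\int_{W'}\Delta\Phi_\delta/M_\delta\le C$. By \eqref{big}, the nonnegative integrand is eventually at least $c_we^{M_\delta/d}/M_\delta$, so it tends to $\infty$ almost everywhere in $W'$. This contradicts Fatou's lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{metrics}(a)]
The function $u=-\log\det g$ satisfies $Hu=\Ric g\ge g$. Hence it is psh, and
\begin{equation}\label{KE}
\det Hu\ge\det g=e^{-u}.
\end{equation}
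If the assertion were false, there would be such functions $u_j\le\log(1/\eps)$ with $\int_Ke^{-(1+1/j)u_j}\to\infty$. Lemma~\ref{lower} gives $\sup_{B_{1/2}}u_j\ge-C$. So a subsequence converges in $L^1_{\rm loc}(\B)$ to a psh function $u$. By (A) and (B), $c_x(u)$ is lower semicontinuous in $x$. Hence Proposition~\ref{key} provides a $p$ with $1<p<\inf_Kc_x(u)$. By (D), $\int_Ke^{-pu_j}$ is bounded along the subsequence, a contradiction.
\end{proof}

\section{The Metric Estimates of Theorem \ref{metrics}}

We use Ko\l odziej's theorem \cite{Kol}: if $q>1$ and $0\le h\in L^q(B_4)$, there is a psh function $w\in C(\overline{B_4})$ with zero boundary values such that $\det Hw=h$ in the sense of Bedford and Taylor \cite{BT}, and $|w|\le C(n,q)\|h\|_q^{1/n}$. The next lemma turns this into an estimate without boundary data. Its last step follows the scheme of \cite{GKZ}.

\begin{lem}\label{interior}
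Let $p>1$, and let $\varphi\le0$ be smooth and psh on $B_4$ with
$$\|\varphi\|_{L^1(B_4)}+\|\det(I+H\varphi)\|_{L^p(B_4)}\le M .$$
There are $C$ and $\gamma\in(0,1)$, depending only on $n,p,M$, such that $|\varphi|\le C$ on $B_2$ and
$$\int_{B(a,\delta)}\Delta\varphi\le C\delta^{2n-2+\gamma}\qquad\text{for }a\in\B,\ 0<\delta\le1/4 .$$
\end{lem}

\begin{proof}
Fix $q\in(1,p)$ and put $\gamma=\frac1n(\frac1q-\frac1p)$. Let $B(a,\rho)\Subset B_4$ and $A\ge1$. Let $\psi$ be continuous and psh near $\overline{B(a,\rho)}$, with $\psi\le\varphi+A\rho^2$ on $\partial B(a,\rho)$. Put $\varphi_A=\varphi+A|z-a|^2$ and $O=\{z\in B(a,\rho):\varphi_A<\psi\}$. We claim that
\begin{equation}\label{abp}
\psi(a)-\varphi(a)\le CA|O|^\gamma,
\end{equation}
where $|O|$ is the Lebesgue measure. Indeed, $\det H\varphi_A\le A^n\det(I+H\varphi)$. So $h=1_O\det H\varphi_A$ satisfies $\|h\|_q^{1/n}\le CA|O|^\gamma$ by H\"older's inequality. Let $w\le0$ be Ko\l odziej's solution for $h$. Then $\psi+w\le\varphi_A$ on $\partial O$, and the Monge--Amp\`ere measure of $\psi+w$ dominates that of $\varphi_A$ on $O$. The comparison principle \cite{BT} gives $\psi+w\le\varphi_A$ on $O$. This proves \eqref{abp}, which is trivial if $a\notin O$.

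Now let $a$ maximize $(3-|z|)|\varphi(z)|$ on $\overline{B_3}$. Put $T=|\varphi(a)|$ and $\rho=(3-|a|)/2$, so that the maximum is $2\rho T$. To bound it we may assume $\rho T\ge3$. On $\overline{B(a,\rho)}$ we have $\varphi\ge-2T$. So \eqref{abp} applies with $\psi=-T/2$ and $A=2T/\rho^2\in[1,T^3]$. The functions $\varphi$ under consideration lie in an $L^1_{\rm loc}$-compact family of psh functions. By the uniform form of Skoda's theorem, which also follows from (A) and (D), we have $\int_{B_3}e^{-c\varphi}\le C$. Hence $|O|\le Ce^{-cT/2}$, and
$$T/2\le CT^3e^{-c\gamma T/2}.$$
So $T\le C$, and $|\varphi|\le C$ on $B_2$.

Finally, let $a\in\B$ and $\delta\le1/4$. Let $\hat\varphi(z)$ be the mean of $\varphi$ over $\partial B(z,2\delta)$. By Jensen's formula and Fubini's theorem,
$$\int_{B_2}(\hat\varphi-\varphi)\le C\delta^2\int_{B_3}\Delta\varphi\le C\delta^2 .$$
Apply \eqref{abp} with $\rho=1/2$, $\psi=\hat\varphi-\delta$ and a large constant $A$. On $O$ we have $\hat\varphi-\varphi>\delta$, so $|O|\le C\delta$. Using Jensen's formula once more, we obtain
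$$c\,\delta^{2-2n}\int_{B(a,\delta)}\Delta\varphi\le\hat\varphi(a)-\varphi(a)\le\delta+C\delta^\gamma.\qedhere$$
\end{proof}

\begin{proof}[Proof of the remaining parts of Theorem \ref{metrics}]
We may take $K$ convex, and then the assertions are local. After a translation and a dilation, which change only $\eps$, we may assume that $g$ is defined on $B_8$ and prove the estimates on a fixed ball around $0$.

Since $g\ge\eps I$, we have $\det(I+g)\le(1+1/\eps)^n\det g$. By (a), this function is bounded in $L^p(B_5)$ for some $p>1$. In particular $\int_{B_5}\tr g\le C$. By Lemma~\ref{potential}, $g=H\varphi$ on $B_4$, where $\varphi$ satisfies the hypotheses of Lemma~\ref{interior}.

(b) We pass from potentials to distances as in Y.~Li \cite{Li}. For fixed $x$, the function $\varrho=d_g(x,\cdot)$ is locally Lipschitz, and $|\nabla\varrho|^2\le C\tr g$ almost everywhere. By Lemma~\ref{interior},
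$$\int_{B(a,\delta)}|\nabla\varrho|^2\le C\delta^{2n-2+\gamma}\qquad(a\in\B,\ \delta\le1/4).$$
Morrey's Dirichlet growth theorem gives $d_g(x,y)\le C|x-y|^{\gamma/2}$ for $x,y\in B_{1/2}$.

(c) Let $u=-\log\det g$. The function $\Lambda\varphi-u$ is psh. It is bounded in $L^1(B_4)$, since $u\le C$ and $-u\le e^{-u}$. So it is bounded above on $B_2$. As $|\varphi|\le C$ there, we get $\det g\le C'$ on $B_2$. All eigenvalues of $g$ are at least $\eps$, so they are at most $\eps^{1-n}C'$.

Finally, if $\Ric g=g$, then $g=Hu$ and $\det Hu=e^{-u}$. By (c), $u$ and $\Delta u$ are locally uniformly bounded, and hence so is $\nabla u$. The interior Evans--Krylov estimate for the complex Monge--Amp\`ere equation \cite{W} requires only bounds for $u$ and $\Delta u$ and a H\"older continuous right-hand side bounded away from zero. It bounds $u$ in $C^{2,\beta}_{\rm loc}$ for some $\beta>0$. The Schauder estimates then bound all derivatives. The conditions $\Ric g=g\ge\eps I$ pass to smooth limits, so the family is compact.
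\end{proof}

\section{Proof of Theorem \ref{constant} and Proposition \ref{example}}

\begin{proof}[Proof of Theorem \ref{constant}]
Let $u=-\log\det g$, and let $\bar u$ be the average of $u\circ T$ over the unitary matrices $T$. By \eqref{KE} and the concavity of $\log\det$,
\begin{equation}\label{avg}
\log\det H\bar u\ge\int\log\det H(u\circ T)\,dT\ge-\bar u .
\end{equation}
Write $\bar u=\phi(s)$ with $s=\log|z|^2<0$, and put $y=\phi'$ and $w=e^{ns-\phi}$. Then $y$ is positive and strictly increasing, and $y,w\to0$ as $s\to-\infty$. Since $\det H\bar u=e^{-ns}y^{n-1}y'$, we have
$$w\le y^{n-1}y',\qquad w'=(n-y)w .$$
Let $Q(y)=y^n-y^{n+1}/(n+1)$. Then
$$(Q(y)-w)'=(n-y)(y^{n-1}y'-w).$$
So as long as $y\le n$, the function $Q(y)-w$ is nondecreasing, and $w\le Q(y)\le Q(n)$. Once $y>n$, the function $w$ decreases strictly. Hence $w\le Q(n)=n^n/(n+1)$ for all $s<0$. Now let $s\to0$ in
$$\inf_\B\det g\le e^{-\phi(s)}=e^{-ns}w(s).$$
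This proves the inequality.

If equality holds, then $w(s)\to Q(n)$ as $s\to0$. This forces $y<n$ for all $s<0$, $Q(y)\equiv w$, and $y\to n$ as $s\to0$. Hence $y^{n-1}y'=w=Q(y)$, that is, $y'=y(1-y/(n+1))$. Solving this equation, we find $\bar u=(n+1)\log(1+n|z|^2)+\text{const}$. Moreover, both inequalities in \eqref{avg} are equalities. The first gives $Hu=H\bar u$, by strict concavity. The second gives $\det Hu=\det g$, so $Hu=g$ because $Hu\ge g$. Thus $g$ is the stated metric.

Conversely, that metric has $\det g=n^n(n+1)^n(1+n|z|^2)^{-n-1}$. So it satisfies $\Ric g=g$, and it attains the bound.
\end{proof}

For the last proof we use a theorem of B.~Guan \cite[Theorem~1.1]{Guan}. If $\psi>0$ is smooth and $\underline u$ is a smooth strictly psh function on $\overline\B$ with $\det H\underline u\ge\psi(z,\underline u)$, then $\det Hu=\psi(z,u)$ has a smooth strictly psh solution on $\overline\B$ with $u=\underline u$ on $\partial\B$.

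\begin{proof}[Proof of Proposition \ref{example}]
Put $a=1/p$, $b=1-a$, $\rho=|z_1|^2+t^2$ and
$$\underline u=a\log\rho+b^{-2}\rho^b+|z_2|^2+\dots+|z_n|^2 .$$
Since $\partial^2\rho^b/\partial z_1\partial\bar z_1\ge b^2\rho^{b-1}$, we have $\det H\underline u\ge\rho^{-a}\ge e^{-\underline u}$. Let $u_t$ be Guan's solution of $\det Hu_t=e^{-u_t}$ with the boundary values of $\underline u$, and let $g_t=Hu_t$. Then $\Ric g_t=g_t$.

As $n\ge2$, we can apply the maximum principle on each slice $z_1=\text{const}$ of $\B$. It gives $u_t\le a\log\rho+2b^{-2}+1$. Therefore
$$\det g_t\ge c\,(|z_1|^2+t^2)^{-1/p}\ge c/2,$$
with $c>0$ depending only on $p$. Since $|z_1|^{-2}$ is not integrable on $B_{1/2}$, the assertion follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BT} E. Bedford and B. A. Taylor, The Dirichlet problem for a complex Monge--Amp\`ere equation, Invent. Math. 37 (1976), 1--44.

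\bibitem{BBEGZ} R. Berman, S. Boucksom, P. Eyssidieux, V. Guedj and A. Zeriahi, K\"ahler--Einstein metrics and the K\"ahler--Ricci flow on log Fano varieties, J. Reine Angew. Math. 751 (2019), 27--89.

\bibitem{Bcurv} B. Berndtsson, Curvature of vector bundles associated to holomorphic fibrations, Ann. of Math. 169 (2009), 531--560.

\bibitem{Bopen} B. Berndtsson, The openness conjecture and complex Brunn--Minkowski inequalities, in: Complex Geometry and Dynamics, Abel Symp. 10, Springer, 2015, 29--44.

\bibitem{BM} E. Bierstone and P. Milman, Semianalytic and subanalytic sets, Publ. Math. IH\'ES 67 (1988), 5--42.

\bibitem{BrM} H. Brezis and F. Merle, Uniform estimates and blow-up behavior for solutions of $-\Delta u=V(x)e^u$ in two dimensions, Comm. Partial Differential Equations 16 (1991), 1223--1253.

\bibitem{CG} J. Carlson and P. Griffiths, A defect relation for equidimensional holomorphic mappings between algebraic varieties, Ann. of Math. 95 (1972), 557--584.

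\bibitem{Dem} J.-P. Demailly, Analytic Methods in Algebraic Geometry, International Press, 2012.

\bibitem{DK} J.-P. Demailly and J. Koll\'ar, Semi-continuity of complex singularity exponents and K\"ahler--Einstein metrics on Fano orbifolds, Ann. Sci. \'Ecole Norm. Sup. 34 (2001), 525--556.

\bibitem{Dov} P. V. Dovbush, On a normality criterion of S. Mandelbrojt, arXiv:1302.1695.

\bibitem{Dr} V. Drinfeld, On the Grinberg--Kazhdan formal arc theorem, arXiv:math/0203263.

\bibitem{FKR} R. Fournier, D. Kraus and O. Roth, A Schwarz lemma for locally univalent meromorphic functions, arXiv:1902.07242.

\bibitem{GN} J. Grahl and S. Nevo, Spherical derivatives and normal families, J. Anal. Math. 117 (2012), 119--128; arXiv:1010.4654.

\bibitem{Guan} B. Guan, The Dirichlet problem for complex Monge--Amp\`ere equations and regularity of the pluri-complex Green function, Comm. Anal. Geom. 6 (1998), 687--703.

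\bibitem{GKZ} V. Guedj, S. Ko\l odziej and A. Zeriahi, H\"older continuous solutions to Monge--Amp\`ere equations, Bull. London Math. Soc. 40 (2008), 1070--1080.

\bibitem{GT} V. Guedj and A. Trusiani, K\"ahler--Einstein metrics with positive curvature near an isolated log terminal singularity, with an appendix by S. Boucksom, arXiv:2306.07900.

\bibitem{IN} S. Ivashkovich and F. Neji, Weak normality of families of meromorphic mappings and bubbling in higher dimensions, arXiv:1104.3973.

\bibitem{Kol} S. Ko\l odziej, The complex Monge--Amp\`ere equation, Acta Math. 180 (1998), 69--117.

\bibitem{Li} Y. Li, On collapsing Calabi--Yau fibrations, J. Differential Geom. 117 (2021), 451--483.

\bibitem{Sh} I. Shafrir, A sup+inf inequality for the equation $-\Delta u=Ve^u$, C. R. Acad. Sci. Paris S\'er. I Math. 315 (1992), 159--164.

\bibitem{St} N. Steinmetz, Normal families and linear differential equations, J. Anal. Math. 117 (2012), 129--132; arXiv:1102.3104.

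\bibitem{Tou} J.-C. Tougeron, Id\'eaux de fonctions diff\'erentiables, Springer, 1972.

\bibitem{W} Y. Wang, On the $C^{2,\alpha}$ regularity of the complex Monge--Amp\`ere equations, Math. Res. Lett. 19 (2012), 939--946.

\end{thebibliography}

\end{document}
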